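\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=magenta]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\Lg}{\mathcal L_G}
\newcommand{\Mg}{\mathcal M_G}
\newcommand{\Vx}{\mathcal V_X}
\newcommand{\Vc}{\mathcal V_{X,G}}

\title[Conditional independence equilibria by solving for the payoffs]
{Conditional independence equilibria of generic games\\ by solving for the payoffs}
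\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouyer, Portakal and Sendra-Arranz showed that the Spohn conditional independence (CI) variety of a generic $d_1\times\cdots\times d_n$ game, if nonempty, has codimension $d_1+\cdots+d_n-n$ in the graphical model, and that its totally mixed points form a smooth manifold. We give a short proof: we solve the equilibrium equations for the payoffs and apply generic smoothness once. We also reprove their nonemptiness criterion for cluster graphs, using one explicit game in place of intersection theory. This argument works for every graph, and so settles a question that they left open.
\end{abstract}
\maketitle

\section{Introduction}

In a Nash equilibrium the players randomize independently. Spohn's dependency equilibria \cite{Spohn} drop this assumption: any joint distribution is allowed, and the players compare conditional expected payoffs. Between the two lie the \emph{conditional independence (CI) equilibria} of Portakal and Sturmfels \cite[Section~6]{PS}, in which a graph $G$ on the players prescribes the admissible dependencies. For a game $X$, they are the positive points of the \emph{Spohn CI variety} $\Vc$, a subvariety of the graphical model $\Mg$.

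For generic binary games, the dimension of $\Vc$ was conjectured in \cite{PS}. It was established by Portakal and Sendra-Arranz, first for graphs with one edge \cite{PSA1} and then for all graphs \cite{PSA2}. Bouyer, Portakal and Sendra-Arranz \cite{BPS} treated games of every format, and theirs is the only earlier proof we know in that generality. They pull the equations back along the parametrization of $\Mg$ and remove common factors. They then compute generators and base loci of a family of linear systems, apply Bertini's theorem one minor at a time, and descend to $\Mg$.

In this paper we show that these steps can all be omitted. After fixing notation in Section~\ref{sec:framework}, we observe in Section~\ref{sec:dim} that each equilibrium equation can be solved for a payoff that occurs in no other equation. The variety of all games together with their equilibria is therefore the product of an open subset of a torus with an affine space. Generic smoothness for its projection to the space of games gives the main theorem of \cite{BPS}, which is Theorem~1.1 there.

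\begin{theorem}[Theorem~\ref{thm:dim}]\label{intro:dim}
Fix a graph $G$ on $[n]$ and a format $d_1\times\cdots\times d_n$. Either $\Vc$ is empty for generic $X$, or for generic $X$ it is nonempty, of pure codimension $d_1+\cdots+d_n-n$ in $\Mg$, and smooth outside the hyperplanes $\{p_j=0\}$ and $\{p_{+\cdots+}=0\}$. The totally mixed CI equilibria of a generic real game, if there are any, form a smooth manifold of dimension $\dim\Vc$.
\end{theorem}

The method is classical for Nash equilibria. Solving for the payoffs and then applying Sard's theorem is due to Harsanyi \cite{Harsanyi}. Algebraic counterparts, also for Nash equilibria, are the globally generated vector bundle of Abo, Portakal and Sodomaco \cite[Section~2.3]{APS} and the incidence variety of Sodomaco and Weigert \cite[proof of Theorem~3.1]{SW}. The form of the equations that we use, with one extra unknown per player, comes from \cite{PS}, where they are read as linear equations in the probabilities. Our contribution to Theorem~\ref{intro:dim} is to notice that, in this form, Harsanyi's method applies on the whole open set that defines $\Vc$, whatever the graph.

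In Section~\ref{sec:empty} we decide which of the two alternatives occurs.

\begin{theorem}[Theorem~\ref{thm:empty}]\label{intro:empty}
Let $G$ be any graph on $[n]$. Then $\Vc$ is nonempty for generic $X$ if and only if
\begin{equation}\label{eq:criterion}
d_i\le 1+\tfrac12\dim\Mg\qquad\text{for every isolated vertex $i$ of $G$.}
\end{equation}
In that case, all games in a nonempty Euclidean open set of real games have a totally mixed CI equilibrium.
\end{theorem}

If $G$ is a cluster graph, that is, a disjoint union of cliques, with $D_1,\dots,D_c$ joint strategies respectively, then $\Mg=\PP^{D_1-1}\times\cdots\times\PP^{D_c-1}$ has dimension $\sum_l(D_l-1)$. We thus recover \cite[Theorem~1.2]{BPS}. That result is obtained there by finding the equations of $\Vc$, computing its Chow class by Porteous' formula, and listing the monomials of this class. Here the necessity of \eqref{eq:criterion} is a count of hyperplanes, and its sufficiency follows from the implicit function theorem at the uniform distribution. For general graphs the question is left open in \cite[Section~5]{BPS}, where the case in which a player with the most strategies is not isolated is deduced from the cluster case. For the graph without edges, \eqref{eq:criterion} is the known condition for Nash equilibria; see \cite{Kreps,MM,APS}.

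We finish with two examples. The first decides the three cases left open in \cite[Example~5.7]{BPS}. The second shows that generic Spohn CI varieties of positive dimension can be reducible. No result of \cite{BPS,PS,PSA1,PSA2} is used in our proofs.

\section{Framework}\label{sec:framework}

We use the definitions of \cite[Section~2]{BPS}. There are $n\ge2$ players, and player $k$ has the strategy set $[d_k]=\{1,\dots,d_k\}$, with $d_k\ge2$. These lower bounds matter only in Section~\ref{sec:empty}. For $C\subseteq[n]$ put $\cR_C=\prod_{k\in C}[d_k]$, and let $\cR=\cR_{[n]}$. The restriction of $j\in\cR$ to $C$ is written $j_C$. Let $\PP$ be the complex projective space with coordinates $(p_j)_{j\in\cR}$, and let $\TT\subset\PP$ be the torus on which no coordinate vanishes. We write $p_{+\cdots+}=\sum_jp_j$, and $\Delta\subset\TT$ denotes the open probability simplex.

\subsection{Graphical models}

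Let $G$ be an undirected graph on $[n]$, and let $\mathcal C(G)$ be its set of maximal cliques. Background on the following notion can be found in \cite[Chapter~13]{Sullivant}.

\begin{definition}
The \emph{graphical model} $\Mg\subseteq\PP$ is the Zariski closure of the image of
\[
\phi_G:\prod_{C\in\mathcal C(G)}(\CC^*)^{\cR_C}\longrightarrow\TT,
\qquad p_j=\prod_{C\in\mathcal C(G)}\sigma^{(C)}_{j_C}.
\]
\end{definition}

The image of a homomorphism of algebraic tori is a closed subtorus \cite[Proposition~1.1.1]{CLS}. Hence $\Mg\cap\TT$ equals the image of $\phi_G$, and it is smooth and irreducible.

\subsection{Dependency and conditional independence equilibria}

A \emph{game} is a tuple of payoff tensors $X=(X^{(1)},\dots,X^{(n)})$, where $X^{(k)}=(X^{(k)}_j)_{j\in\cR}$. Throughout the paper we set
\[
N=n\,d_1\cdots d_n,\qquad m=\dim\Mg,\qquad r=d_1+\cdots+d_n-n.
\]
We allow complex payoffs, so that games are the points of $\CC^N$. A property holds for \emph{generic} games if it holds on a nonempty Zariski open subset of $\CC^N$. It then holds for all real games outside a proper algebraic subset of $\RR^N$.

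\begin{definition}
Let $M^{(k)}$ be the $d_k\times2$ matrix whose row $a$ is
\[
\Big(\ \sum_{j:\,j_k=a}p_j\ ,\ \sum_{j:\,j_k=a}X^{(k)}_jp_j\ \Big).
\]
The \emph{Spohn variety} $\Vx\subseteq\PP$ is the locus where each of $M^{(1)},\dots,M^{(n)}$ has rank at most one.
\end{definition}

For real $X$ and $p\in\Delta$, the second entry of this row divided by the first is the expected payoff of player $k$ conditioned on playing $a$. Thus $p\in\Vx$ if and only if, for each $k$, this payoff does not depend on $a$. Such a $p$ is a totally mixed dependency equilibrium.

\begin{definition}
Let $\cW$ be the union of the hyperplane $\{p_{+\cdots+}=0\}$ and the hyperplanes $\{p_j=0\}$ for $j\in\cR$, and put $U=\Mg\setminus\cW$. The \emph{Spohn CI variety} $\Vc$ is the Zariski closure of $\Vx\cap U$ in $\PP$. For real $X$, the points of $\Vc\cap\Delta$ are the \emph{totally mixed CI equilibria}.
\end{definition}

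The set $U$ is open in the torus $\Mg\cap\TT$ and contains the uniform distribution. It is therefore smooth and irreducible of dimension $m$. We always scale its points so that $p_{+\cdots+}=1$. Then $U\subset\CC^\cR$, and each $p_j$ is a nowhere vanishing regular function on $U$. Since $\Vx\cap U$ is closed in $\PP\setminus\cW$, we have
\begin{equation}\label{eq:open}
\Vc\setminus\cW=\Vx\cap U .
\end{equation}

\section{Dimension and smoothness of generic Spohn CI varieties}\label{sec:dim}

In this section we prove Theorem~\ref{intro:dim}. We let the game vary, and study the sets $\Vx\cap U$ as the fibers of a single morphism.

\subsection{Solving for the payoffs}

We first replace the rank conditions by one equation for each strategy of each player.

\begin{lemma}\label{lem:lambda}
A point $p\in U$ lies on $\Vx$ if and only if there is $\lambda\in\CC^n$ such that
\begin{equation}\label{eq:main}
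\sum_{j:\,j_k=a}\big(X^{(k)}_j-\lambda_k\big)\,p_j=0
\qquad\text{for all $k\in[n]$ and $a\in[d_k]$.}
\end{equation}
In that case $\lambda_k=\sum_{j\in\cR}X^{(k)}_jp_j$.
\end{lemma}

\begin{proof}
The first column of $M^{(k)}$ is nonzero, because its entries sum to $1$. So $M^{(k)}$ has rank at most one exactly when its second column is some multiple $\lambda_k$ of its first. This is \eqref{eq:main}. Summing over $a$ gives the value of $\lambda_k$.
\end{proof}

Let $\cI\subseteq U\times\CC^n\times\CC^N$ be the variety of all triples $(p,\lambda,X)$ that satisfy \eqref{eq:main}.

\begin{lemma}\label{lem:product}
The variety $\cI$ is isomorphic to $U\times\CC^{N-r}$. In particular, it is smooth and irreducible of dimension $N+m-r$.
\end{lemma}

\begin{proof}
Each payoff $X^{(k)}_j$ occurs in exactly one of the equations \eqref{eq:main}, namely the one indexed by $(k,j_k)$. It occurs linearly, and its coefficient $p_j$ is invertible on $U$. Choose one payoff in each of the $d_1+\cdots+d_n$ equations and solve for it. This exhibits $\cI$ as the graph of a morphism whose arguments are $p\in U$, $\lambda\in\CC^n$, and the $N-(d_1+\cdots+d_n)$ remaining payoffs.
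\end{proof}

\subsection{The generic fiber}

We use generic smoothness, the algebraic version of Sard's theorem, in the following standard form. The two cases correspond to $f$ being nondominant or dominant.

\begin{theorem}[{see \cite[Chapter~III, Corollary~10.7 and Theorem~10.2]{Hartshorne}}]\label{thm:sard}
Let $f:Y\to Y'$ be a morphism of smooth irreducible complex varieties. There is a nonempty Zariski open set $\Omega\subseteq Y'$ over which the fibers of $f$ are either all empty, or all nonempty and smooth of pure dimension $\dim Y-\dim Y'$.
\end{theorem}

\begin{theorem}\label{thm:dim}
For every graph $G$ on $[n]$ there is a nonempty Zariski open set $\Omega\subseteq\CC^N$ with the following properties.
\begin{enumerate}
\item Either $\Vc$ is empty for all $X\in\Omega$, or for all $X\in\Omega$ it is nonempty, of pure codimension $r$ in $\Mg$, and smooth outside $\cW$.
\item For each real $X\in\Omega$, the set $\Vc\cap\Delta$ is empty or a smooth manifold of dimension $m-r$.
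\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:product}, we may apply Theorem~\ref{thm:sard} to the projection $\cI\to\CC^N$. By Lemma~\ref{lem:lambda}, forgetting $\lambda$ identifies the fiber over $X$ with the variety $Z_X=\Vx\cap U$. So the varieties $Z_X$ for $X\in\Omega$ are all empty, or all nonempty and smooth of pure dimension $m-r$. Now (1) follows, because $Z_X$ is dense in $\Vc$ and equals $\Vc\setminus\cW$ by \eqref{eq:open}.

Part (2) is the usual passage to real points. For real $X\in\Omega$, the smooth variety $Z_X\subset\CC^\cR$ is stable under complex conjugation, so its ideal is generated by real polynomials. Near a real point, $Z_X$ is cut out by $|\cR|-(m-r)$ of these with independent differentials. By the implicit function theorem, the real points of $Z_X$, if any, form a smooth manifold of dimension $m-r$. As $\Delta$ does not meet $\cW$, the set $\Vc\cap\Delta$ is the open subset of this manifold on which all $p_j$ are positive.
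\end{proof}

\begin{remark}
A single marginal $\sum_{j:\,j_k=a}p_j$ can vanish on $U$, and the base loci of \cite[Lemma~3.4]{BPS} lie where some marginal vanishes. They do not arise here because we divide only by coordinates $p_j$. Moreover, the graph enters only through the fact that $U$ is smooth, irreducible and defined over $\RR$. The same proof therefore covers every log-linear model.
\end{remark}

\section{Emptiness of generic Spohn CI varieties}\label{sec:empty}

In this section we prove Theorem~\ref{intro:empty}. We first describe $\Mg$ in logarithmic coordinates and derive the obstruction caused by an isolated player. When there is no obstruction, we construct a game with an equilibrium that survives all small changes of the payoffs.

\subsection{Logarithmic coordinates and isolated players}

We regard real tensors as functions $\cR\to\RR$ and multiply them pointwise. Let $\EE f$ be the average of $f$ over $\cR$, and use the inner product $\langle f,g\rangle=\EE(fg)$. Let $\EE_kf$ be the function of $j_k$ obtained by averaging $f$ over all other coordinates. Let $V_k$ be the space of functions that depend only on $j_k$ and have average zero, and put
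\[
\pi_kf=\EE_kf-\EE f\in V_k .
\]
The space $V_k$ has dimension $d_k-1$ and is orthogonal to all functions that do not depend on $j_k$. In particular, $V=V_1\oplus\cdots\oplus V_n$ is an orthogonal sum of dimension $r$.

Let $\Lg\supseteq V$ be the space of real functions of average zero that have the form $j\mapsto\sum_{C\in\mathcal C(G)}\theta^{(C)}_{j_C}$. In logarithmic coordinates, $\phi_G$ is the linear map that sends $\theta$ to this sum modulo constants. Hence $\dim\Lg=m$, and for every $t\in\Lg$ the distribution $p(t)$ proportional to $\exp(t)$ lies in $\Mg\cap\Delta$.

If $i$ is an isolated vertex, then the maximal cliques of $G$ are $\{i\}$ and those of the graph $G-i$ obtained by deleting $i$. Therefore
\begin{equation}\label{eq:split}
\Lg=V_i\oplus\mathcal L_{G-i}\quad\text{(an orthogonal sum)},
\qquad \dim\mathcal M_{G-i}=m-(d_i-1).
\end{equation}

\begin{lemma}\label{lem:obstruction}
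If $i$ is an isolated vertex and $2(d_i-1)>m$, then $\Vc$ is empty for generic $X$.
\end{lemma}

\begin{proof}
Write $j=(a,j')$ with $a=j_i$. Every $p\in U$ factors as $p_{a,j'}=\sigma_aq_{j'}$, where $q$ represents a point of $\mathcal M_{G-i}$, all $\sigma_a$ are nonzero, and $q_{+\cdots+}\ne0$. Row $a$ of $M^{(i)}$ is
\[
\sigma_a\big(q_{+\cdots+},\ \ell_a(q)\big),\qquad\text{where }\ \ell_a(q)=\sum_{j'}X^{(i)}_{a,j'}\,q_{j'}.
\]
So if $p\in\Vx$, then $q$ is a common zero of $\ell_2-\ell_1,\dots,\ell_{d_i}-\ell_1$. For generic $X$, these are $d_i-1$ generic linear forms. They have no common zero on the projective variety $\mathcal M_{G-i}$, whose dimension is less than $d_i-1$ by \eqref{eq:split}.
\end{proof}

\subsection{A game with a regular equilibrium}

We need one averaging identity. Let $e\in V_k$, and let $g$ have average zero and not depend on $j_k$. Suppose that $t=u+w$, where $u$ depends only on $j_k$ and $w$ does not depend on $j_k$. Then
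\begin{equation}\label{eq:average}
\EE_k(eg)=0\qquad\text{and}\qquad \pi_k(t\,eg)=\langle t,g\rangle\,e .
\end{equation}
Indeed, $\EE_k(eg)=e\,\EE g=0$. Likewise $\EE_k(ueg)=0=\langle u,g\rangle e$, while $\EE_k(weg)=\langle w,g\rangle e$.

The index shift in the next proof is modeled on the block derangements by which McKelvey and McLennan \cite{MM} count totally mixed Nash equilibria.

\begin{lemma}\label{lem:game}
If \eqref{eq:criterion} holds, then there is a real game $X$ such that $\EE_kX^{(k)}=0$ for all $k$ and the linear map
\[
A:\Lg\longrightarrow V,\qquad A(t)=\sum_{k=1}^n\pi_k\big(tX^{(k)}\big),
\]
is surjective.
\end{lemma}

\begin{proof}
Number the players so that $d_1$ is largest, and put $s=d_1-1$. List orthonormal bases of $V_1,\dots,V_n$, in this order, as $e_1,\dots,e_r$. The indices belonging to $V_k$ form an interval $B_k$ with at most $s$ elements, and $B_1=[s]$. Define
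\[
X^{(k)}=\sum_{\alpha\in B_k}e_\alpha\,e_{\alpha-s}\qquad\text{for }k\ge2.
\]
In this sum $\alpha-s\notin B_k$, so $e_{\alpha-s}$ does not depend on $j_k$. By \eqref{eq:average}, we have $\EE_kX^{(k)}=0$ for $k\ge 2$, and
\begin{equation}\label{eq:others}
\sum_{k=2}^n\pi_k\big(e_\beta X^{(k)}\big)
=\sum_{\alpha=s+1}^r\langle e_\beta,e_{\alpha-s}\rangle\,e_\alpha
=e_{\beta+s}\qquad\text{for }\beta\in[r-s].
\end{equation}
It now suffices to find $X^{(1)}$ and $g_1,\dots,g_s\in\Lg$ such that
\begin{equation}\label{eq:first}
\EE_1X^{(1)}=0,\qquad \pi_1\big(e_\beta X^{(1)}\big)=0,\qquad
\pi_1\big(g_\alpha X^{(1)}\big)=e_\alpha
\end{equation}
for all $\beta\in[r-s]$ and $\alpha\in[s]$. Indeed, \eqref{eq:others} and \eqref{eq:first} give $A(e_\beta)=e_{\beta+s}$, so the image of $A$ contains $V_2\oplus\cdots\oplus V_n$. Modulo this subspace $A(g_\alpha)$ equals $e_\alpha$, so the image also contains $V_1$. There are two cases.

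\emph{Vertex $1$ has a neighbor $l$.} Choose a unit vector $h\in V_l$, and put $X^{(1)}=h$ and $g_\alpha=e_\alpha h$. Then $g_\alpha\in\Lg$, because it has average zero and the edge $\{1,l\}$ lies in a maximal clique. We have $\EE_1h=0$ and $\EE_1(g_\alpha h)=e_\alpha\,\EE(h^2)=e_\alpha$. Finally, $\EE_1(e_\beta h)$ is zero for $\beta\le s$ and constant for $\beta>s$, so $\pi_1(e_\beta h)=0$. This proves \eqref{eq:first}.

\emph{Vertex $1$ is isolated.} We have $m\ge2s$ by \eqref{eq:criterion}, and $m\ge r$ since $V\subseteq\Lg$. Thus $m\ge s+\max\{s,r-s\}$, and we can choose orthonormal $g_1,\dots,g_s\in\Lg$ orthogonal to $e_\beta$ for all $\beta\le\max\{s,r-s\}$. They are orthogonal to $V_1$, so by \eqref{eq:split} they do not depend on $j_1$. Put $X^{(1)}=\sum_{\alpha=1}^se_\alpha g_\alpha$. Again by \eqref{eq:split}, the identity \eqref{eq:average} with $k=1$ applies to every $t\in\Lg$. It gives $\EE_1X^{(1)}=0$ and $\pi_1(tX^{(1)})=\sum_{\alpha=1}^s\langle t,g_\alpha\rangle e_\alpha$, which proves \eqref{eq:first}.
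\end{proof}

\begin{theorem}\label{thm:empty}
For every graph $G$ on $[n]$, the following are equivalent.
\begin{enumerate}
\item The variety $\Vc$ is nonempty for generic $X$.
\item Every isolated vertex $i$ of $G$ satisfies $d_i\le1+\frac12\dim\Mg$.
\item There is a nonempty Euclidean open subset of $\RR^N$ in which every game has a totally mixed CI equilibrium.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:obstruction} shows that (1) implies (2). Assume (2), and consider the smooth map
\[
\Psi:\RR^N\times\Lg\longrightarrow V,\qquad
\Psi(Y,t)=\sum_{k=1}^n\pi_k\left(\frac{\EE_k\big(\exp(t)\,Y^{(k)}\big)}{\EE_k\big(\exp(t)\big)}\right).
\]
The $k$-th quotient is the conditional expected payoff of player $k$ under $p(t)$, as a function of $j_k$. It is annihilated by $\pi_k$ exactly when it is constant. Hence $\Psi(Y,t)=0$ if and only if $p(t)$ is a totally mixed CI equilibrium of $Y$.

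Let $X$ be the game of Lemma~\ref{lem:game}. At $(X,0)$, each numerator equals $\EE_kX^{(k)}=0$ and each denominator equals $1$. So $\Psi(X,0)=0$, and the derivative of $\Psi$ with respect to $t$ at this point is the surjective map $A$. By the implicit function theorem, the equation $\Psi(Y,t)=0$ has a solution $t$ for every real $Y$ near $X$. This proves (3).

Finally, assume (3). A nonempty Euclidean open subset of $\RR^N$ is Zariski dense in $\CC^N$, so it meets the set $\Omega$ of Theorem~\ref{thm:dim}. Thus $\Vc$ is nonempty for one $X\in\Omega$, and hence for all $X\in\Omega$. This proves (1).
\end{proof}

\begin{remark}
Statement (3) cannot be extended to generic real games. If every payoff of player $1$ with $j_1=1$ exceeds every payoff with $j_1=2$, then there is no totally mixed CI equilibrium, and this is an open condition.
\end{remark}

The criterion can be read off from the graph by means of the dimension formula \cite[Corollary~2.7]{HS}:
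\[
\dim\Mg=\sum_{C}\ \prod_{k\in C}(d_k-1),
\]
where $C$ runs over all nonempty cliques of $G$, maximal or not.

\begin{example}
Let $n=4$ and $d_2=d_3=d_4=2$, and let $G$ have the edges $\{2,3\}$ and $\{3,4\}$. The values $d_1=6,7,8$ are left undecided in \cite[Example~5.7]{BPS}. Here $m=d_1+4$ and $r=d_1+2$, so \eqref{eq:criterion} reads $d_1\le6$. The generic Spohn CI variety is therefore a surface for $d_1\le6$ and is empty for $d_1\ge7$.
\end{example}

Although $\cI$ is irreducible, its fiber over a generic game need not be, even in positive dimension.

\begin{example}
Take a generic $5\times2\times2\times2$ game, and let $\{3,4\}$ be the only edge of $G$. Then $\Mg=\PP^4\times\mathcal M_{G-1}$, where $\mathcal M_{G-1}=\PP^1\times\PP^3\subset\PP^7$ has dimension $4$ and degree $4$. We use the notation of the proof of Lemma~\ref{lem:obstruction}. Player $1$ imposes four generic linear equations on $q\in\mathcal M_{G-1}$. They have four distinct solutions, which depend only on $X^{(1)}$, and at each of them all coordinates and their sum are nonzero.

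Fix one solution $q$. For $k=2,3,4$ we have
\[
\det M^{(k)}=(\sigma_1+\cdots+\sigma_5)\sum_{a=1}^5c_{k,a}\,\sigma_a,
\]
where $c_{k,a}$ is a nonzero linear form in the payoffs $X^{(k)}_j$ with $j_1=a$. These fifteen forms involve disjoint sets of payoffs. The three equations $\sum_ac_{k,a}\sigma_a=0$ therefore define a generic line in $\PP^4\times\{q\}$, and this line is not contained in $\cW$. Hence $\Vc$ is a union of four disjoint lines. In particular, \cite[Theorem~4.4]{BPS}, which asserts generic irreducibility for all cluster graphs with an edge, needs an additional hypothesis. In this example \eqref{eq:criterion} holds with equality for $i=1$.
\end{example}

\end{document}
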